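\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{redlem}{Reduction Lemma}
\newtheorem*{trimlem}{Trimming Lemma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ex}{\mathbb{E}}

\title{Packing Element-Disjoint Steiner Forests:\\ A Tight Bound and the Minor-Free Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with disjoint terminal sets $T_1,\ldots,T_m$, each of which is $k$-element-connected, and let $T=\bigcup_i T_i$. A \emph{Steiner forest} connects each $T_i$. Chekuri and Korula showed that $G$ has $\Omega(k/(\log|T|\log m))$ Steiner forests that share no edges or non-terminals. We settle the three questions on packing forests that they left open.
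\begin{itemize}
\item Every such graph has $\Omega(k/\log|T|)$ element-disjoint Steiner forests, and a randomized polynomial-time algorithm finds them. The bound is tight up to a constant factor, even for $m=1$.
\item If $G$ has no $K_r$ minor, it has $\lfloor k/O(r\sqrt{\log r})\rfloor$ element-disjoint Steiner forests. This proves their conjecture, and the dependence on $r$ is optimal to within $O(\sqrt{\log r})$. The bound also holds with capacities, which answers their question on capacitated planar graphs.
\end{itemize}
The first result uses a correlated random coloring. The second uses a reduction from element-disjoint to edge-disjoint packing.
\end{abstract}

\section{Introduction}

High connectivity often allows a network to be divided into many disjoint connected networks. The classical instance is the theorem of Tutte and Nash-Williams, which gives $\ell$ edge-disjoint spanning trees in every $2\ell$-edge-connected graph. We study the version in which only certain vertices must be connected. The input is a loopless graph $G$ with disjoint \emph{groups} $T_1,\ldots,T_m$, each consisting of at least two \emph{terminals}. We write $T=\bigcup_iT_i$. A \emph{Steiner forest} is a forest of $G$ in which each group lies within one tree. For edge-disjoint forests, the answer is known up to a constant. The following theorem originates with Lau \cite{Lau}. Zeng \cite{Zeng} recently found and repaired a gap in its proof, and we quote Zeng's statement.

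\begin{theorem}[Lau; Zeng]\label{thm:lau}
If every group is $32\ell$-edge-connected in a multigraph, then the multigraph has $\ell$ edge-disjoint Steiner forests.
\end{theorem}

The problem changes when non-terminal vertices cannot be shared either. The \emph{elements} of $G$ are its edges and its non-terminals. A group is \emph{$k$-element-connected} if every two of its terminals are joined by $k$ element-disjoint paths. The least connectivity of a group is an upper bound on the number of element-disjoint Steiner forests. For one group, Cheriyan and Salavatipour \cite{CS} found $\Omega(k/\log|T|)$ element-disjoint trees and showed that this is tight. For $m$ groups, Chekuri and Korula \cite{CK} obtained $\Omega(k/(\log|T|\log m))$ forests. Their main tool, which extends a theorem of Hind and Oellermann \cite{HO}, is the following.

\begin{redlem}[\cite{CK}]
Any edge joining two non-terminals can be either deleted or contracted without changing the element-connectivity of any pair of terminals.
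\end{redlem}

Three questions about packing are posed in \cite{CK}. Can the factor $\log m$ be removed? Are there $\Omega(k)$ forests when $G$ excludes a fixed minor? Are there $\Omega(k)$ forests in planar graphs with capacities? We answer all three affirmatively.

In the \emph{capacitated} problem, each element has a positive integer capacity. A \emph{packing} is a list of Steiner forests in which no element occurs more often than its capacity. A group is $k$-element-connected if every set of elements separating two of its terminals has total capacity at least $k$. By Menger's theorem, unit capacities give the definitions above. Both of our theorems allow capacities, and $k\ge1$ is an integer throughout.

\smallskip\noindent{\bf Packing in General Graphs:}
Our main result is that forests obey the same bound as trees.

\begin{theorem}\label{thm:general}
If every group is $k$-element-connected, there is a packing of at least $k/(80\ln(4|T|))$ Steiner forests. It can be found in expected time polynomial in $k$ and the size of $G$.
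\end{theorem}

This gives an $O(\log|T|)$-approximation for packing element-disjoint Steiner forests, matching the $\Omega(\log n)$ hardness known for trees in $n$-vertex graphs \cite{CShard}.

For one group, it suffices to apply the Reduction Lemma and color the non-terminals independently at random. This fails for several groups \cite{CK}, since one group may rely on long paths through other groups. Such paths must be colored as units. Doing so, however, may leave too few independent colors for the groups along the way. We build a hierarchy of clusters and assign labels from the outside in; equal labels will receive equal colors. When two paths with the same label meet at a cluster, one of them stops and its remainder gets new labels. We show that this rule keeps the number of labels on each cluster boundary proportional to the size of that boundary, \emph{however deep the hierarchy is}.

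\smallskip\noindent{\bf Packing in Minor-Free Graphs:}
Let $c_r$ be the least number such that every simple $n$-vertex graph with no $K_r$ minor has at most $c_rn$ edges. Kostochka \cite{Kos} and Thomason \cite{Tho} proved that $c_r=O(r\sqrt{\log r})$.

\begin{theorem}\label{thm:minor}
Suppose that every group is $k$-element-connected. If $G$ has no $K_r$ minor, where $r\ge4$, there is a packing of $\lfloor k/(257c_r)\rfloor$ Steiner forests. If $G$ is planar, there is a packing of $\lfloor k/514\rfloor$ Steiner forests.
\end{theorem}

This proves Conjecture~1 of \cite{CK}. The divisor must be $\Omega(r)$; see Appendix~\ref{app:tight}. The proof rests on the fact that a non-terminal of degree at most $3$ cannot be an interior vertex of two edge-disjoint forests. Our Trimming Lemma gives a condition under which all non-terminal degrees can be reduced to $3$ while the groups stay highly edge-connected. Theorem~\ref{thm:lau} then applies. The proof of Theorem~\ref{thm:general} uses neither the Trimming Lemma nor Theorem~\ref{thm:lau}.

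\smallskip\noindent{\bf Related Work:}
We know of no earlier improvement on the general bound of \cite{CK}. With unit capacities, that paper gives $\Omega(k)$ forests in graphs of fixed genus and $\lceil k/5\rceil-1$ forests in planar graphs; its planar constant is better than ours in that case. Aazami, Cheriyan and Jampani \cite{ACJ} packed $\Omega(k)$ Steiner \emph{trees} in minor-free graphs. They combined edge density with a hypergraph theorem of Frank, Kir\'aly and Kriesell \cite{FKK}, and our use of density follows theirs.

Several other ingredients are borrowed. Cutting off a minimal set with a small boundary, and later extending a packing into it, is the approach of Chekuri and Shepherd \cite{ChS} and Lau \cite{Lau}. Our stopping rule serves the same purpose as Lau's balancing condition. Lemma~\ref{lem:blocks} is an application of the hypergraph splitting-off of B\'erczi et al.\ \cite{BCKK}, which Chandrasekaran, Chekuri and Kulkarni \cite{CCK} derived from the Reduction Lemma. Lemma~\ref{lem:sample} is a variant of the sampling arguments in \cite{CS,CCV}. The rounding in Section~\ref{sec:trim} adapts Jain's method \cite{Jain} and its degree-bounded versions \cite{LNSS,LV}.

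\section{The Trimming Lemma}\label{sec:trim}

Let $\HH=(V,E)$ be a hypergraph with disjoint groups of terminals in $V$. Parallel hyperedges are allowed and are counted separately. A hyperedge \emph{crosses} $S\subseteq V$ if it meets both $S$ and $V\setminus S$. We write $\delta(S)$ for the set of such hyperedges, and $d(S)=|\delta(S)|$. A \emph{demand set} is a set that contains some but not all of the terminals of some group.

The \emph{incidence graph} of $\HH$ has vertex set $V\cup E$, with an edge $vw$ whenever $v\in w\in E$. We call the vertices in $E$ \emph{white}. For $S\subseteq V\cup E$, let $\partial S$ be the set of edges of this graph that leave $S$.

\begin{trimlem}
Let $q$ be a positive integer. Suppose that
\begin{equation}\label{eq:expand}
|\delta(S_1)\cup\cdots\cup\delta(S_p)|\ge 8qp
\end{equation}
for every family of pairwise disjoint demand sets $S_1,\ldots,S_p\subseteq V$. Then the incidence graph has a subgraph in which every group is $q$-edge-connected and every white vertex has degree at most $3$.
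\end{trimlem}

\begin{proof}
For $S\subseteq V\cup E$, put $f(S)=q$ if $S$ is a demand set and $f(S)=0$ otherwise. Consider the following system on the edges of the incidence graph:
\begin{equation}\label{eq:lp}
x\ge0,\qquad x(\partial S)\ge f(S)\quad(S\subseteq V\cup E),\qquad x(\partial w)\le\tfrac14\quad(w\in E).
\end{equation}
We show that it is feasible, and then round it.

\smallskip\noindent\emph{Feasibility.}
Suppose that (\ref{eq:lp}) is infeasible. Farkas' lemma gives weights $y_w\ge0$ on white vertices and $z_S\ge0$ on demand sets such that
\begin{equation}\label{eq:dual}
\sum_{S:\,vw\in\partial S}z_S\le y_w\ \text{ for every edge $vw$},\qquad 4q\sum_Sz_S>\sum_wy_w.
\end{equation}

We may take the support of $z$ to be laminar, by the usual uncrossing. Indeed, complement sets so that all avoid a fixed vertex. Among such solutions with the same $y$ and the same total $\sum_S z_S$, minimize $\sum_Sz_S|S||\overline S|$. For any two demand sets $S,S'$, either $S\cap S'$ and $S\cup S'$ are both demand sets, or $S\setminus S'$ and $S'\setminus S$ are. If $S,S'$ in the support were neither nested nor disjoint, moving weight to this pair would preserve (\ref{eq:dual}) and decrease the sum.

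For $S$ in the support, let $a_S=\sum_{S'\supsetneq S}z_{S'}$ and $I_S=[a_S,a_S+z_S)$. For each real $t$, the sets $S$ with $t\in I_S$ are pairwise disjoint. For a white vertex $w$, let $b_w=\sum_{S\ni w}z_S$. We claim that if the hyperedge $w$ crosses $S\cap V$, then
\[
I_S\subseteq[b_w-y_w,\;b_w+y_w].
\]
Choose neighbors $v\in S$ and $v'\notin S$ of $w$. The sets containing $v$ have total weight at least $a_S+z_S$ and at most $b_w+y_w$. This proves the upper bound. Next, consider the sets in the support that contain $w$ and are not strict supersets of $S$. Their weight is at least $b_w-a_S$. If $w\in S$, they all miss $v'$, and if $w\notin S$, they all miss $v$. Hence $b_w-a_S\le y_w$, proving the claim.

Now apply (\ref{eq:expand}) to the sets $S\cap V$ with $t\in I_S$, and integrate over $t$. By the claim, $w$ is counted only within an interval of length $2y_w$. Thus $8q\sum_Sz_S\le2\sum_wy_w$, contradicting (\ref{eq:dual}).

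\smallskip\noindent\emph{Rounding.}
We maintain a set $F$ of chosen edges, a set $W$ of undecided white vertices, and a set $U$ of undecided edges, each incident to $W$. Initially $F$ is empty and everything is undecided. We keep the following system feasible:
\[
x\in\mathbb{R}_{\ge0}^U,\qquad x(U\cap\partial S)\ge f(S)-|F\cap\partial S|\quad(S\subseteq V\cup E),\qquad x(U\cap\partial w)\le\tfrac14\quad(w\in W).
\]
Take an extreme point $x$. If some $x_e=0$, delete $e$ from $U$. If some $w\in W$ has at most three edges in $U$, move these edges to $F$ and remove $w$ from $W$. Both steps preserve feasibility. Once $W$ is empty, so is $U$, and $F$ is the required subgraph.

It remains to show that a step is available when $W\ne\emptyset$. Suppose not. Then $0<x_e\le1/4$ for all $e\in U$, and $|U|\ge4|W|$. We use Jain's uncrossing lemma \cite{Jain}: if a positive vector satisfies the residual cut constraints of an edge-connectivity network design problem, then the span of the incidence vectors of the tight cuts has a basis given by a laminar family of tight sets. Let $\LL$ be this family. As $x$ is an extreme point,
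\[
|U|\le|\LL|+|W|.
\]

Place one token at the end in $V$ of each edge of $U$, and two tokens at each vertex of $W$. Give each token to the smallest set of $\LL$ containing its vertex, if there is one.
\begin{itemize}
\item A minimal set $S\in\LL$ gets at least four tokens. This is because $x(U\cap\partial S)$ is a positive integer, while each edge and each white vertex contributes at most $1/4$ to it.
\item A set $S\in\LL$ with exactly one child $S'$ gets at least two tokens. Otherwise $S\setminus S'$ contains at most one end of an edge of $U$, so $U\cap\partial S$ and $U\cap\partial S'$ are equal or differ in one edge. The first case contradicts linear independence. The second is impossible because both cuts have integer $x$-value.
\end{itemize}
A nonempty laminar family has fewer sets with two or more children than minimal sets. Therefore $2|\LL|<|U|+2|W|$, which also holds if $\LL$ is empty. This gives $|U|<|U|/2+2|W|\le|U|$, a contradiction.
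\end{proof}

\section{Packing Element-Disjoint Steiner Forests}

We first restate the problem in terms of hypergraphs. We may assume that no capacity exceeds $k$. Subdivide each edge of $G$ by a vertex carrying its capacity, so that every element is represented by a vertex. Then subdivide each edge that joins two such vertices by an \emph{auxiliary} vertex. The resulting subdivision $G^*$ of $G$ is bipartite. One side consists of the elements. The other side, $V$, consists of the terminals and auxiliary vertices.

Define a hypergraph $\HH$ on $V$ by taking, for each element of capacity $u$, exactly $u$ copies of its neighborhood in $G^*$. Discard hyperedges with fewer than two vertices. Since every group is $k$-element-connected,
\begin{equation}\label{eq:cut}
d(S)\ge k\qquad\text{for every demand set }S\subseteq V.
\end{equation}
Call a set of hyperedges \emph{feasible} if it connects each group. Any $\ell$ disjoint feasible sets yield a packing of $\ell$ Steiner forests in $G$.

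\subsection{An $O(\log|T|)$-approximation in General Graphs}

We first divide $\HH$ deterministically into clusters, blocks and paths. We then label the hyperedges at random, and finally color the labels.

\smallskip\noindent{\bf Clusters:}
Initially the terminals are \emph{live} and all other vertices are \emph{dead}. While a live vertex remains, choose an inclusion-minimal set $X$ of current vertices that contains a live vertex and has $d(X)<k$. Such a set exists, since no hyperedge crosses the whole vertex set. Call $X$ a \emph{cluster} and contract it to one dead vertex. The hyperedges contained in $X$ disappear and are called \emph{internal} to $X$. The others keep their identities.

To find $X$, start from the whole vertex set. For each live $t\in X$ and each $v\in X-t$, minimize $d(A)$ over $t\in A\subseteq X-v$ by a minimum cut computation. Replace $X$ by $A$ whenever $d(A)<k$.

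Let $L_X$ be the set of live vertices in $X$, and let $E_X$ be the set of hyperedges meeting $X$, both at the time $X$ is chosen. Thus $E_X$ consists of $\delta(X)$ and the hyperedges internal to $X$. The sets $L_X$ partition $T$, and by (\ref{eq:cut}) each group lies within one of them. If an earlier cluster $Y$ is a dead vertex of $X$, we call $X$ the \emph{parent} of $Y$. The hyperedges containing this dead vertex are exactly those of $\delta(Y)$.

Define a graph $G_X$ with white (non-terminal) vertices $E_X$ and terminals $L_X\cup\{\rho\}$, where $\rho$ is a new vertex. Join each $t\in L_X$ to the hyperedges containing it, and join $\rho$ to those in $\delta(X)$. Join two hyperedges if they share a dead vertex of $X$. In particular, \emph{$\delta(Y)$ is a clique of $G_X$ whenever $X$ is the parent of $Y$}.

We say that a set of white vertices \emph{bridges} a set $A\subseteq L_X$ if it has neighbors in both $A$ and $L_X\setminus A$.

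\begin{lemma}\label{lem:blocks}
In polynomial time, $E_X$ can be partitioned into \emph{blocks}, each connected in $G_X$, with the following properties.
\begin{enumerate}
\item The hyperedges of $\delta(X)$ lie in distinct blocks, called \emph{boundary blocks}. Each boundary block has a neighbor in $L_X$.
\item If $\emptyset\ne A\subsetneq L_X$ is bridged by exactly $\alpha$ non-boundary blocks and $\beta$ boundary blocks, then $2\alpha+\beta\ge2k-d(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a set of white vertices, and let $K$ be a component of $G_X-Z$ that meets $L_X$ and avoids $\rho$. Let $S\subseteq X$ consist of the live vertices in $K$ and the dead vertices that belong to hyperedges in $K$. A hyperedge outside $Z$ that meets $S$ belongs to $K$. As $\rho\notin K$, that hyperedge is contained in $X$, and hence in $S$. Thus $|Z|\ge d(S)$. By the minimality of $X$, either $S=X$ or $d(S)\ge k>d(X)$.

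No two terminals of $G_X$ are adjacent. Menger's theorem therefore shows that $L_X$ is $k$-element-connected in $G_X$, and that each vertex of $L_X$ has $d(X)$ element-disjoint paths to $\rho$. Apply the Reduction Lemma until no two white vertices are adjacent. The blocks are the sets contracted to the resulting white vertices.

In the reduced graph, each of the $d(X)$ paths from $\rho$ starts with a different boundary block and then visits $L_X$. This proves the first property. For the second, the blocks with neighbors in both $A$ and $(L_X\setminus A)\cup\{\rho\}$ separate $A$ from $L_X\setminus A$, so there are at least $k$ of them. Add the corresponding inequality for $L_X\setminus A$. Each block bridging $A$ is counted twice, and each other boundary block at most once. Hence $2k\le2\alpha+\beta+d(X)$.
\end{proof}

\smallskip\noindent{\bf Paths:}
In each block $B$ that has a neighbor in $L_X$, we choose vertex-disjoint paths in the induced subgraph $G_X[B]$. A path may be a single vertex.

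If $B$ contains $e\in\delta(X)$, the first path is a shortest path $P_e$ from $e$ to a neighbor of $L_X$. We call it a \emph{main path}. In a non-boundary block, the first path is any single neighbor of $L_X$.

Next, suppose that some $t\in L_X$ has a neighbor in $B$ but none on the paths chosen so far in $B$. Take a shortest path in $G_X[B]$ from the neighborhood of $t$ to the union of those paths, and remove its last vertex. What remains is a new \emph{side path}, and the removed vertex is its \emph{anchor}. Repeat until there is no such $t$.

Every chosen path is induced in $G_X$ and has a neighbor in $L_X$. The anchors arrange the paths of $B$ into a tree. This has two consequences.
\begin{enumerate}
\item[(P1)] Each path contains at most two vertices of any clique of $G_X$.
\item[(P2)] If $B$ bridges $A$, then $A$ is bridged either by a single path of $B$, or by the union of a side path and the path containing its anchor.
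\end{enumerate}

\smallskip\noindent{\bf Labels:}
Give distinct labels to the hyperedges that are internal to no cluster. Then process the clusters in the reverse of the order in which they were formed. When we reach $X$, the hyperedges of $\delta(X)$ already have labels. We label its internal hyperedges as follows.
\begin{enumerate}
\item Go through $\delta(X)$ in a uniformly random order. For $e\in\delta(X)$ with label $a$, walk along $P_e$ starting at $e$, and give each visited vertex the label $a$. Call the visited vertices \emph{kept}. Stop as soon as the current vertex is adjacent to a kept vertex with label $a$ on an earlier main path of $X$, or at the end of $P_e$.
\item Give a separate new label to each unlabeled hyperedge of $E_X$ that is not on a side path.
\item Go through the side paths in the order of their construction, tossing an independent fair coin for each. On heads, the whole path takes the label of its anchor. On tails, the whole path takes one new label.
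\end{enumerate}

For a set $R$ of hyperedges, define
\[
\Phi(R)=\sum_{a}\min\bigl\{2,\ |\{e\in R: e\text{ has label }a\}|\bigr\}.
\]
At least $\Phi(R)/2$ distinct labels occur in $R$. We count up to two occurrences of a label because a path that passes through a cluster uses two of its boundary hyperedges. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:labels}
For every cluster $Y$, every fixed $R\subseteq\delta(Y)$ and every $0\le\theta\le2/5$,
\[
\Ex\exp(-\theta\,\Phi(R))\le\exp(-2\theta|R|/5).
\]
\end{lemma}

\begin{proof}
We use induction from parents to children. If $Y$ has no parent, the hyperedges of $\delta(Y)$ are internal to no cluster, so $\Phi(R)=|R|$. Otherwise let $X$ be the parent of $Y$, and put
\[
R'=\{e\in\delta(X): P_e\cap R\ne\emptyset\}.
\]
This set is not random. Condition on all choices made before $X$ is processed. By the induction hypothesis for $R'$, it suffices to prove the conditional bound
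\begin{equation}\label{eq:step}
\Ex\exp\bigl(-\theta(\Phi(R)-\Phi(R'))\bigr)\le\exp\bigl(-2\theta(|R|-|R'|)/5\bigr).
\end{equation}

Say that a random variable $Z$ \emph{pays for} $i$ if $\Ex\exp(-\theta Z)\le\exp(-2\theta i/5)$. A constant $Z\ge i/2$ pays for $i\ge 0$. If $i\in\{1,2\}$, so does a variable that is uniform on $\{0,i\}$, because
\[
\tfrac12\bigl(1+\exp(-\theta i)\bigr)\le\exp(-\theta i/2+\theta^2i^2/8)\le\exp(-2\theta i/5).
\]
We will bound $\Phi(R)-\Phi(R')$ from below by a sum of independent variables that pay for a total of $|R|-|R'|$.

Since $R$ is a clique of $G_X$, each path contains at most two of its vertices. Each vertex of $R$ on no main or side path has its own new label. It contributes $1$ to $\Phi(R)$, which pays for $1$. A side path with $i\in\{1,2\}$ vertices of $R$ contributes $i$ when its coin shows tails. We ignore it when the coin shows heads, so it pays for $i$.

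The remaining vertices of $R$ lie on main paths. Fix a label $a$ that occurs on $n_a\ge1$ hyperedges of $R'$, and let $R_a$ be the set of vertices of $R$ on their main paths. Call such a path \emph{double} if it contains two vertices of $R$. If $s_a$ of these paths are double, then $|R_a|=n_a+s_a$. The sets $R_a$ share no labels with each other or with the vertices counted in the preceding paragraph. Also, $\Phi(R')=\sum_a\min\{n_a,2\}$ and $|R'|=\sum_an_a$. It remains to pay for $s_a$ using
\[
Z_a=\Phi(R_a)-\min\{n_a,2\}.
\]

If $n_a=1$, then $|R_a|\le2$ and $Z_a=s_a$, as required. Suppose $n_a\ge2$, and let $g_a$ be the number of vertices of $R_a$ that are not kept. Each of these has its own new label, so
\[
Z_a=g_a+\min\{n_a+s_a-g_a,\,2\}-2\ \ge\ \min\{s_a,g_a\}.
\]
The stopping rule has the following consequence: \emph{once one of these $n_a$ paths keeps a vertex of $R$, no later one keeps two}. Indeed, $R$ is a clique, so a later walk stops at or before its first vertex in $R$. In particular, at most one double path keeps both its vertices of $R$, and $g_a\ge s_a-1$. Hence $Z_a\ge s_a/2$ always holds when $s_a\ne1$.

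Finally, let $s_a=1$. Let $P_e$ be the double path, and fix another $e'\in R'$ with label $a$. Suppose that $e'$ precedes $e$. Then either the vertex of $R$ on $P_{e'}$ is not kept, or $P_e$ does not keep both of its vertices of $R$. In both cases $g_a\ge1$. So $Z_a$ is at least the indicator that $e'$ precedes $e$, and this indicator pays for $1$.

The indicators for different labels compare disjoint pairs in a uniformly random order. They are therefore mutually independent, and they are independent of the coins. This proves (\ref{eq:step}).
\end{proof}

\smallskip\noindent{\bf Colors:}
Fix an integer $\ell\ge1$. Give each label an independent uniform color from $\{1,\ldots,\ell\}$, and give each hyperedge the color of its label. A color \emph{succeeds at $X$} if $L_X$ lies within one component of the subgraph of $G_X$ induced by $L_X$ and the white vertices of that color.

\begin{lemma}\label{lem:glue}
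If a color succeeds at every cluster, its hyperedges form a feasible set in $\HH$.
\end{lemma}

\begin{proof}
Let $\HH'$ be the sub-hypergraph of $\HH$ formed by this color. We show that, for every cluster $X$, one component of $\HH'$ contains both $L_X$ and all hyperedges of this color in $\delta(X)$. This suffices, as each group lies in some $L_X$. We use induction in the order in which the clusters were formed.

Two hyperedges of this color that are adjacent in $G_X$ either share an original vertex or both lie in $\delta(Y)$ for an earlier cluster $Y$. In both cases they are in the same component of $\HH'$. Success at $X$ therefore puts $L_X$ in one component of $\HH'$.

Now take the hyperedges $e\in\delta(X)$ of this color in the order used in Step~1. The kept part of $P_e$ has the color of $e$. It ends next to $L_X$, or next to the kept part of an earlier main path of the same color. Hence each such $e$ is in the component of $L_X$.
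\end{proof}

To bound the probability of failure, we need a fact about unions of random graphs.

\begin{lemma}\label{lem:sample}
Let $\Gamma_1,\ldots,\Gamma_s$ be independent random graphs on a vertex set $L$, and let $\mu\ge0$. Suppose that $\sum_i\Pr[\Gamma_i\text{ has an edge leaving }A]\ge\mu$ whenever $\emptyset\ne A\subsetneq L$. Then $\bigcup_i\Gamma_i$ is disconnected with probability at most $|L|\exp(-\mu/2)$.
\end{lemma}

\begin{proof}
For a graph $J$ on $L$, let $D(J)$ be its number of components minus one. Select each $\Gamma_i$ independently with probability $t$. Let $J_t$ be the union of the selected graphs, and let $J_t^{-i}$ be the same union with index $i$ omitted. Put $g(t)=\Ex D(J_t)$, and let $\Gamma_i'$ be an independent copy of $\Gamma_i$. Then
\[
-g'(t)=\sum_i\Ex\bigl[D(J_t^{-i})-D(J_t^{-i}\cup\Gamma_i')\bigr]
\ge\sum_i\Ex\bigl[D(J_t)-D(J_t\cup\Gamma_i')\bigr].
\]
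The inequality holds because a given set of edges lowers the component count of a supergraph by no more than that of the graph itself.

If edges of $\Gamma_i'$ leave $j$ components of $J_t$, adding $\Gamma_i'$ lowers $D$ by at least $j/2$. When $J_t$ is disconnected, the hypothesis applies to each of its components. Thus $-g'(t)\ge\mu g(t)/2$. Since $g(0)=|L|-1$, we get $g(1)\le|L|\exp(-\mu/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a color and a cluster $X$, and write $d=d(X)<k$. Condition on the labeling choices made before $X$ is processed, and on the order of $\delta(X)$. The coins at $X$ and all colors remain random. Let $N$ be the number of distinct labels on $\delta(X)$.

Call a block \emph{intact} if it is a non-boundary block, or if its boundary hyperedge is the first in the order to carry its label. Exactly $d-N$ blocks are not intact. Each path of an intact block has a single label, and no label occurs in two intact blocks.

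For an intact block $B$, define a graph $\Gamma_B$ on $L_X$. Two terminals are adjacent in $\Gamma_B$ if they are joined in $G_X$ by a path whose interior lies in $B$ and has the fixed color. The graphs $\Gamma_B$ are independent, since they depend on disjoint sets of coins and labels. If their union is connected, the color succeeds at $X$.

Let $\emptyset\ne A\subsetneq L_X$, and let $\alpha,\beta$ be as in Lemma~\ref{lem:blocks}. The number $\beta'$ of intact boundary blocks bridging $A$ is at least $\beta-(d-N)$. So the number of intact blocks bridging $A$ is
\[
\alpha+\beta'\ \ge\ \frac{2\alpha+\beta'}{2}\ \ge\ k-d+\frac N2\ \ge\ k-d+\frac{\Phi(\delta(X))}{4}.
\]
For each such block $B$, property (P2) shows that $\Gamma_B$ has an edge leaving $A$ with probability at least $1/(2\ell)$: we need at most one coin to show heads, and one label to receive the fixed color.

Apply Lemma~\ref{lem:sample} and remove the conditioning. Lemma~\ref{lem:labels}, with $\theta=1/(16\ell)$, then gives
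\begin{align*}
\Pr[\text{the color fails at }X]
&\le|L_X|\;\Ex\exp\Bigl(-\frac{k-d}{4\ell}-\frac{\Phi(\delta(X))}{16\ell}\Bigr)\\
&\le|L_X|\exp\Bigl(-\frac{k-d}{4\ell}-\frac{d}{40\ell}\Bigr)
\ \le\ |L_X|\exp\Bigl(-\frac{k}{40\ell}\Bigr).
\end{align*}
The sets $L_X$ partition $T$. By Lemma~\ref{lem:glue}, each color class is therefore infeasible with probability at most $|T|\exp(-k/(40\ell))$.

Take $\ell=\lfloor k/(40\ln(4|T|))\rfloor$. If this is zero, a single Steiner forest proves the theorem. Otherwise each class is infeasible with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ more than $\ell/2$ classes are feasible. Their number is then at least $(\ell+1)/2>k/(80\ln(4|T|))$. All steps take polynomial time and feasibility is easy to test, so we repeat until this happens.
\end{proof}

\subsection{Packing Steiner Forests in Minor-Free Graphs}

In a general graph, the same $k$ hyperedges may cross a large number of disjoint demand sets. An excluded minor limits this sharing, which is what the Trimming Lemma requires.

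\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Let $c=c_r$, or $c=2$ in the planar case. Subdividing edges preserves planarity and creates no $K_r$ minor for $r\ge4$. So every simple bipartite minor of $G^*$ has at most $c$ times as many edges as vertices. Put $\ell=\lfloor k/(257c)\rfloor$; we may assume that $\ell\ge1$.

An element of capacity at least $\ell$ can be used by all $\ell$ forests. Contract the hyperedges of all such elements, merge groups whose images overlap, and drop groups that become single vertices. Condition (\ref{eq:cut}) still holds, and $\ell$ disjoint feasible sets in the new hypergraph lift to $\ell$ disjoint feasible sets in the old one. The new incidence graph, with one white vertex per remaining element, is a minor of $G^*$. We may therefore assume that all capacities are below $\ell$.

We verify (\ref{eq:expand}) for $q=32\ell$. Let $S_1,\ldots,S_p$ be disjoint demand sets. In $S_i$, pick a terminal whose group is not contained in $S_i$. Let $S_i'$ be the set of vertices reachable from it by hyperedges contained in $S_i$. Then $S_i'$ is a demand set and $\delta(S_i')\subseteq\delta(S_i)$.

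For $1\le j\le\ell$, let $N_j$ be the set of elements of capacity at least $j$ whose hyperedges cross some $S_i'$. Thus $M=\sum_j|N_j|$ equals $|\bigcup_i\delta(S_i')|$. In the incidence graph, contract each $S_i'$ together with the elements whose hyperedges it contains. These sets are connected and disjoint. It follows that the pairs $(i,w)$ in which $w\in N_j$ crosses $S_i'$ are the edges of a simple bipartite minor of $G^*$. There are thus at most $c(p+|N_j|)$ such pairs. Summing over $j$ counts each pair with its capacity, so
\[
kp\ \le\ \sum_{i=1}^p d(S_i')\ \le\ c(\ell p+M).
\]
Hence $M\ge(k/c-\ell)p\ge256\ell p=8qp$.

The Trimming Lemma now gives a subgraph of the incidence graph of $\HH$ in which all groups are $32\ell$-edge-connected and all white degrees are at most $3$. By Theorem~\ref{thm:lau}, it has $\ell$ edge-disjoint Steiner forests. Take each forest to be minimal, so that its white vertices have degree at least $2$ in it. No white vertex can then lie in two forests. The white vertices of the forests form $\ell$ disjoint feasible sets of hyperedges.
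\end{proof}

\section{Conclusions}

Up to a constant factor, the worst-case number of element-disjoint Steiner forests is the same as that of Steiner trees, both in general graphs and in graphs excluding a fixed minor. The following questions remain.
\begin{itemize}
\item We did not optimize the constant in Theorem~\ref{thm:general}. Are there always $(1-o(1))k/\ln|T|$ forests? Can the algorithm be derandomized?
\item The best divisor in Theorem~\ref{thm:minor} lies between $\Omega(r)$ and $O(r\sqrt{\log r})$. What is its true order?
\item If all non-terminals have degree at most $\Delta$, are there $\Omega(k/\log\Delta)$ element-disjoint Steiner forests?
\end{itemize}

\appendix
\section{An Example with Few Steiner Trees}\label{app:tight}

We recall a standard set-cover example. For $s\ge2$, take $2s-1$ non-terminals. For each $s$-subset of them, add a terminal adjacent to exactly that subset. All terminals form one group, and $|T|<4^s$.

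If fewer than $s$ non-terminals are deleted, some $s$ of them survive. These have a common neighbor, and every terminal is adjacent to one of them. So $T$ is $s$-element-connected. On the other hand, a Steiner tree must use at least $s$ non-terminals, since otherwise it misses every neighbor of some terminal. Thus no two Steiner trees are element-disjoint. The graph has a vertex cover of size $2s-1$, and hence no $K_{2s+1}$ minor. This shows that the divisor in Theorem~\ref{thm:minor} must be $\Omega(r)$.

Now replace each non-terminal by $u$ copies. The terminals become $k$-element-connected for $k=su$, while there are fewer than $2u<4k/\log_2|T|$ element-disjoint Steiner trees. So Theorem~\ref{thm:general} is tight up to a constant factor.

\begin{thebibliography}{99}
\small
\bibitem{ACJ} A. Aazami, J. Cheriyan and K. R. Jampani. Approximation algorithms and hardness results for packing element-disjoint Steiner trees in planar graphs. \emph{Algorithmica} 63, 2012.
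\bibitem{BCKK} K. B\'erczi, K. Chandrasekaran, T. Kir\'aly and S. Kulkarni. Splitting-off in hypergraphs. arXiv:2307.08555.
\bibitem{CCV} G. C\u{a}linescu, C. Chekuri and J. Vondr\'ak. Disjoint bases in a polymatroid. \emph{Random Structures \& Algorithms} 35, 2009.
\bibitem{CCK} K. Chandrasekaran, C. Chekuri and S. Kulkarni. Hypergraph splitting-off via element-connectivity preserving reductions. arXiv:2508.18637.
\bibitem{CK} C. Chekuri and N. Korula. A graph reduction step preserving element-connectivity and applications. arXiv:0902.2795. Journal version: \emph{SIAM J. Discrete Math.} 28(2):577--597, 2014.
\bibitem{ChS} C. Chekuri and F. B. Shepherd. Approximate integer decompositions for undirected network design problems. \emph{SIAM J. Discrete Math.} 23, 2009.
\bibitem{CShard} J. Cheriyan and M. R. Salavatipour. Hardness and approximation results for packing Steiner trees. \emph{Algorithmica} 45, 2006.
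\bibitem{CS} J. Cheriyan and M. R. Salavatipour. Packing element-disjoint Steiner trees. \emph{ACM Trans. Algorithms} 3, 2007.
\bibitem{FKK} A. Frank, T. Kir\'aly and M. Kriesell. On decomposing a hypergraph into $k$ connected sub-hypergraphs. \emph{Discrete Appl. Math.} 131, 2003.
\bibitem{HO} H. R. Hind and O. Oellermann. Menger-type results for three or more vertices. \emph{Congr. Numer.} 113:179--204, 1996.
\bibitem{Jain} K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica} 21, 2001.
\bibitem{Kos} A. V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4, 1984.
\bibitem{Lau} L. C. Lau. Packing Steiner forests. In \emph{Proc. IPCO}, 2005. See also \emph{On Approximate Min-Max Theorems for Graph Connectivity Problems}, PhD thesis, University of Toronto, 2006.
\bibitem{LNSS} L. C. Lau, J. Naor, M. R. Salavatipour and M. Singh. Survivable network design with degree or order constraints. \emph{SIAM J. Comput.} 39, 2009.
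\bibitem{LV} A. Louis and N. Vishnoi. Improved algorithm for degree bounded survivable network design problem. arXiv:0911.4544.
\bibitem{Tho} A. Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95, 1984.
\bibitem{Zeng} J. A. Zeng. On the extension theorem for packing Steiner forests. arXiv:2603.16956, version of August 2026, Theorem 1.1.
\end{thebibliography}

\end{document}
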